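# Bounded homotopies of nets, with applications to block gluing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A walk in a finite graph is deformed by a net: an array of vertices whose rows and columns are walks. The number of rows needed to connect walks of length $n$ is the gluing gap of the associated hom-shift. Its known orders of growth were $1$, $\log n$ and $n$. We prove that $\log\log n$ and $(\log n)^\alpha$, for rational $0<\alpha<1$, also occur; that $\log\log n$ is the slowest unbounded order; and that boundedness of the gap is undecidable. The graphs are built with cones and telescopic homotopies.

A complement gives, for each $d\ge4$, a block gluing $\mathbf Z^d$-shift of finite type without periodic points.

**Mathematics Subject Classifications (2020).** 37B51, 05C60, 55U10, 03D35, 68Q45.

**Key words:** Net, bounded homotopy, tolerance set, hom-shift, block gluing, finite automaton, periodic point.

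## Introduction

Let $G$ be a finite, connected, undirected graph, with loops allowed. Two walks $p,q$ of the same length are *adjacent* if $p_i$ is adjacent to $q_i$ for every $i$. A sequence of successively adjacent walks is a *net*. The *gap* $\gamma_G(n)$ is the largest number of steps needed to join two walks of length $n$ by a net.

The *hom-shift* of $G$ consists of the graph homomorphisms $\mathbf Z^2\to G$; proper colourings and the hard square model are of this type. Up to constants in its argument and value, $\gamma_G(n)$ is the distance at which any two $n\times n$ blocks of this shift can be glued, with a correction of parity if $G$ is bipartite [CM, GHO].

For instance, if some vertex is adjacent to all vertices, the gap is at most 2. For a pentagon it is linear, since a winding walk can only be unwound from its ends.

Chandgotia and Marcus [CM] asked when the gap is bounded, and whether this can be decided. Gangloff, Hellouin de Menibus and Oprocha [GHO] proved that the gap is either $\Theta(n)$ or $O(\log n)$, and found a graph with gap $\Theta(\log n)$. They raised the problem of whether $1$, $\log n$, $n$ are the only possible orders. With Chandgotia, they later proved that linearity of the gap is undecidable [CGHO]. As far as we know, the range below $\log n$ has remained open. We prove the following (1.3, 4.4).

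- There are graphs with gap $\Theta(\log\log n)$, and graphs with gap $\Theta((\log n)^\alpha)$ for every rational $0<\alpha<1$.
- Every unbounded gap is $\Omega(\log\log n)$.
- No algorithm decides whether the gap is bounded, even for graphs whose gap is known to be bounded or $\Theta(\log n)$.

The method comes from Grandis' intrinsic homotopy theory [Gr]. There, a reflexive graph (a *tolerance set*) is a space in its own right, and homotopies are nets, whose number of rows carries information that the geometric realisation forgets. We use two features of that theory. *Telescopic* homotopies, written with minima and maxima, move arbitrarily long walks in a bounded number of steps. On the other hand, a stretched line is rigid under bounded homotopies ([Gr], 3.4). We build a graph where stretched walks can only be translated or rewritten by a prescribed automaton, while all other walks are freed by telescopic homotopies in a cone. The gap then measures the time of rewriting (1.5). Our nets, unlike those of [Gr], are not required to respect diagonals.

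Winding obstructions are already central in [CM, GHO]. The rewriting of Section 4 looks for an error in a purported computation, a classical device of Meyer and Stockmeyer [MS].

Section 5 is independent, and concerns general shifts of finite type. In dimension 2, block gluing forces periodic points; whether it does so in higher dimension is a question going back to Boyle, Pavlov and Schraudner [BPS] (cf. [Ho]). By recording how nets are pasted along hyperplanes, we obtain a negative answer for all $d\ge4$. We do not settle the case $d=3$, nor the analogous question for strongly irreducible shifts.

*Notation.* Intervals are intervals of integers. Adjacency is written $x\sim y$, and a graph is *reflexive* if $x\sim x$ for all $x$. The length of a walk is its number of steps; a step from a vertex to itself is a *pause*. The length of a word $u$ is $|u|$.

## 1. Nets, gaps and rewriting relations

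After two elementary facts, we state the realisation theorem on which the examples depend.

**1.1. Basic notions.** We write $d(p,q)$ for the least number of steps of a net from $p$ to $q$. Since walks can be prolonged and nets restricted, $\gamma_G$ is non-decreasing.

In a reflexive graph, a net can be lengthened by repeating a row. Therefore, nets *with fixed ends*, given on intervals with disjoint interiors, can be performed simultaneously. This also applies to infinitely many intervals, if the numbers of steps are bounded.

**1.2. Removing loops.** Our examples will be reflexive, but this is inessential. Given two walks $p,q$ in the loopless complete graph $K_4$, choose successively $r_i\notin\{p_i,q_i,r_{i-1}\}$. This gives a walk adjacent to both. Hence $p,q$ are joined by a net with any prescribed number $t\ge2$ of steps.

For a connected reflexive $G$, the categorical product $G\times K_4$ is thus connected, loopless and non-bipartite, with

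$$\gamma_G\le\gamma_{G\times K_4}\le\max(\gamma_G,2).$$

**1.3. Theorem: The slowest unbounded gap.** If $\gamma_G$ is unbounded, then $\gamma_G(n)=\Omega(\log\log n)$.

**Proof.** Let $G$ have $g\ge2$ vertices. Read a pair of walks as a word over $G\times G$. The pairs with $d(p,q)\le t$ are recognised by a nondeterministic automaton whose states, apart from an initial one, are the possible columns of a net with at most $t$ steps. There are at most $g^{t+2}$ such columns.

By the subset construction, the pairs of walks with $d(p,q)>t$ are recognised by a deterministic automaton with at most
$$n_t=(g^2+2)\,(2^{g^{t+2}}+1)$$
states. Such pairs exist, so one of them has length at most $n_t$. Thus $\gamma_G(n)>t$ for $n\ge n_t$. ∎

**1.4. Rewriting relations.** Let $\Sigma$ be a finite alphabet with a distinguished letter $\square$. A *rewriting relation* is a reflexive, symmetric relation $\rho$ between non-empty words of equal length, such that:

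(a) $\rho$ is a regular language over $\Sigma\times\Sigma$;

(b) two words of equal length which both contain $\square$ are related;

(c) every word is joined, by finitely many $\rho$-steps, to a word containing $\square$.

The least number of steps in (c) is the *height* $h(u)$. We put $H(n)=\max\{h(u):|u|\le n\}$.

**1.5. Theorem: Realisation.** From an automaton for a rewriting relation one can compute a finite, connected, reflexive graph $G$ such that, for some constant $C$ and all $m,n\ge1$,

$$\min\{H(m),\ \log_3(n/m)-C\}\ \le\ \gamma_G(n)\ \le\ C\,(H(n+C)+1).$$

The graph is constructed in Section 2, and the estimates are proved in Section 3.

## 2. The graph of a rewriting relation

We first build a graph $B$ which performs the rewriting, and then attach a cone to it.

**2.1. Three layers.** Consider words over $\Sigma\times\{0,1\}$, and say that the letters $(a,1)$ are *flagged*. A *block* is a word whose first letter, and no other, is flagged. We identify it with a non-empty word over $\Sigma$.

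Let $R$ be the directed graph with one vertex $o$ and one loop for each letter of $\Sigma\times\{0,1\}$. The directed graph $N$ has as vertices the states of the given automaton. Each transition $q\to q'$, reading $(a,b)$, produces:

- an edge $q\to q'$ with *input* $(a,0)$ and *output* $(b,0)$;
- if $q$ is initial, for each final state $q''$, an edge $q''\to q'$ with input $(a,1)$ and output $(b,1)$.

Two properties follow at once.

(a) If $u_j\,\rho\,v_j$ for $j=1,\dots,k$, some directed path of $N$ has as input the concatenation of the blocks $u_j$, and as output that of the blocks $v_j$.

(b) In any directed path of $N$, the segment from a flagged edge up to, but excluding, the next flagged edge has $\rho$-related input and output.

Now subdivide every edge of $R$ and $N$ into five, keeping the same names. Input and output give maps $\mathrm{in},\mathrm{out}\colon N\to R$. After this subdivision, *a directed path of length two is determined by its ends*. Indeed, either its first vertex has a unique successor, or its last vertex has a unique predecessor.

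The reflexive undirected graph $B$ has three disjoint *layers*: $R$, and two copies $N_0,N_1$ of $N$. Its edges are those of the layers, together with the *vertical* edges

$$\mathrm{in}(x)\sim x_0\sim x_1\sim\mathrm{out}(x)\qquad(x\in N).$$

It is connected. A walk in a single layer is *read in* $R$ by means of the identity, of $\mathrm{in}$, or of $\mathrm{out}$, according as the layer is $R$, $N_0$ or $N_1$.

**2.2. Defects.** For $x\sim y$ in $B$, let $\varphi(x,y)$ be $1$ on a directed edge $x\to y$, $-1$ on its reverse, and $0$ on vertical edges and pauses. Modulo 5, $\varphi$ is the increment of the position along a subdivided edge. Therefore *its sum along any closed walk of length four is zero*. A walk is *forward* if $\varphi=1$ on all its steps; it then lies in one layer.

An inner position $i$ of a walk $p$ in $B$ is *taut* if

$$\varphi(p_{i-1},p_i)=\varphi(p_i,p_{i+1})=\pm1$$

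and $p_i$ is not a subdivision vertex of one of the two loops $(\square,0)$, $(\square,1)$ of $R$. Otherwise $i$ is a *defect*. A walk is *taut* if none of its inner positions is a defect.

Choose $D\ge1$ so that all vertices of $B$ are within distance $D$ of $o$, and put

$$L=4D+20.$$

For each vertex $x$, fix a walk $\sigma_x$ of length $D+1$ from $x$ to $o$ which *begins with a pause*; let $\sigma_o$ be constant.

The *standard walk* from $x$ to $x'$, of a given length $\ge2L$, follows $\sigma_x$, pauses at $o$, and then follows $\sigma_{x'}$ backwards. A walk in $B$ is *slack* if its length lies in $[2L,5L]$ and it has no taut subwalk of length $>3L/2$.

**2.3. The cone.** Form a finite reflexive graph $Y$ as follows. For each slack walk $w$, take a path graph $P_w$ of the same length. Add one vertex $z$. Join every vertex $y$ of every $P_w$ to $z$ by a new path of length $D+1$, its *spoke*.

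Let $f\colon Y\to B$ be $w$ on $P_w$, and $\sigma_{f(y)}$ on the spoke of $y$. The diameter of $Y$ is at most $2D+2\le2L$. Moreover:

(1) *a walk in $Y$ with taut image has length at most $3L/2$.*

Indeed, such a walk, if of length $\ge2$, cannot pause, backtrack, or use the first edge of a spoke. It is therefore a simple path in some $P_w$, or in a tree of radius $D$.

The graph $G$ has as vertices those of $B$, the pairs $(y,l)$ with $y\in Y$ and $0<l<L$, and an apex $*$. Write

$$[y,0]=f(y),\qquad [y,l]=(y,l)\quad(0<l<L),\qquad [y,L]=*.$$

The edges of $G$ are those of $B$, together with

$$[y,l]\sim[y',l']\qquad(y\sim y',\ \ |l-l'|\le1).$$

The number $l$ is the *level*; all of $B$ has level 0. The projection $\pi[y,l]=f(y)$, extended by the identity of $B$, is a graph map $\pi\colon G\setminus\{*\}\to B$. The whole construction is effective.

**2.4. Lemma: Telescopic homotopies.** Let $b-a\ge2L$, and let $p_i=[y_i,l_i]$ for $a\le i\le b$. Assume that $l_a=l_b=0$, that $|l_{i+1}-l_i|\le1$, and that $y_i\sim y_{i+1}$ whenever $l_i,l_{i+1}<L$. Then $p$ is joined in $2L$ steps, with fixed ends, to a walk depending only on $a,b,y_a,y_b$.

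**Proof.** For $k=0,\dots,L$, replace $l_i$ with

$$\min(l_i+k,\ L,\ i-a,\ b-i).$$

This starts at $l_i$ and never lowers a level, so all rows are walks. Consecutive rows are adjacent. The last row is at the apex throughout $[a+L,b-L]$.

The original levels on $[a,a+L-1]$ were less than $L$, so the $y_i$ form a walk there. On this interval replace $y_i$ with $y_{\min(i,a+k)}$, for $k=L-1,\dots,0$. Do the same, symmetrically, at the other end. The final walk climbs over $y_a$, waits at the apex, and descends over $y_b$. ∎

**2.5. Two consequences.** (a) *A slack walk is joined in $4L$ steps, with fixed ends, to the standard walk with the same ends and length.*

Both are images of walks in $Y$ between the ends of $P_w$: one along $P_w$, the other along two spokes, pausing at $z$. Apply 2.4 to both.

(b) *An excursion is joined in $4L$ steps, with fixed ends, to a walk in $B$.* Here an *excursion* is a walk in $G$ having level 0 exactly at its two ends.

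Write it as $[y_i,l_i]$, choosing $y_a,y_b$ by means of its first and last edges. If it avoids the apex, lower the levels through $\max(l_i-k,0)$. Otherwise its length is at least $2L$, so $Y$ contains a walk of the same length from $y_a$ to $y_b$. Apply 2.4 to the excursion and to the image of this walk.

## 3. The two estimates

We prove the upper estimate of 1.5 in 3.1–3.3, and the lower one in 3.4–3.5.

**3.1. Windows and bridges.** Let $p$ be a walk of length $n$ in $G$. Prolong it at both ends, first descending to $B$ and then by constants, to a walk on $\mathbf Z$. It suffices to join this walk to the constant walk at $o$.

By 2.5(b), after $4L$ steps we may assume that $p$ lies in $B$ and only pauses outside an interval of length $n+2L$.

Choose a maximal set $E$ of defects at mutual distances $\ge2L$. It is unbounded in both directions, and every defect is at distance $<2L$ from it. For $s\in E$, the walk on $[s-L,s+L]$ is slack. Make all these walks standard, by 2.5(a).

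For consecutive elements $s<s'$ of $E$, put

$$b_s=a_{s'}=\lfloor(s+s')/2\rfloor\qquad\text{if } s'-s\le4L+2,$$
$$b_s=s+2L+1,\quad a_{s'}=s'-2L-1\qquad\text{otherwise.}$$

The *window* $[a_s,b_s]$ contains $[s-L,s+L]$ and has length at most $4L+2$. The walk now pauses on $[s-L+D+1,\ s+L-D-1]$. Its taut subwalks within the window therefore have length at most $L+D+2\le3L/2$. So the walk on each window is slack, and we make it standard.

The *bridge* $[b_s,a_{s'}]$ has not been altered. It is either a point, or consists of positions which were taut. In the second case the walk on it, or its reverse, is forward and has length at most $n+2L$.

**3.2. Rewriting the bridges.** Put $T=3H(n+2L+1)+4$. *On each bridge which is not a point, there is a net in $B$ with $T$ steps and free ends, leading to a walk that runs, without pauses, through the two $\square$-loops of $R$.*

We may suppose that the walk is forward. At most one vertical step brings it into $R$. Complete its first and last letters, and add a flagged letter in front if necessary. It is then part of a walk spelling a concatenation of blocks, each of length at most $n+2L+1$.

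By 1.4, all these blocks can be rewritten simultaneously into powers of $\square$, in $H(n+2L+1)+1$ steps of $\rho$. By 2.1(a), each such step is performed by three vertical moves

$$R\to N_0\to N_1\to R.$$

Restricting to the bridge gives the required net. On the bridges which are points, we take the constant net.

**3.3. The upper estimate.** Suppose that all windows carry standard walks. Perform one step of the nets of 3.2 on all bridges, leaving the inner positions of the windows unchanged. The result is a walk, because a standard walk begins and ends with a pause. The walk on each window is still slack, and 2.5(a) makes it standard again.

Thus all the nets of 3.2 are carried out in $(4L+1)T$ steps. At the end, each window carries a standard walk, and of two consecutive positions in a bridge at least one is a defect. In particular, there is no taut subwalk of length $>L$.

Make the walk standard on all intervals $[4Lj,\ 4L(j+1)]$. On each interval $[4Lj+2L,\ 4L(j+1)+2L]$ it is then slack, with both ends at $o$. A last application of 2.5(a) makes it constant.

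We have used $O(T)$ steps, which proves the upper estimate.

**3.4. Lemma: Clean walks.** Fix $m\ge1$. For $j\ge1$, say that a walk $p$ in $G$, with at least two positions, is *$j$-clean* if:

- it avoids the apex, and $\pi p$ is forward;
- read in $R$, $\pi p$ is part of a walk spelling a concatenation of blocks of length $m$ and height $\ge j$.

Put $K=L+10$. Let $p$ be $j$-clean, with $j\ge2$ and with $\nu$ positions, and suppose that $\nu/3-Km\ge2$. Then every walk $q$ adjacent to $p$ is $(j-1)$-clean on a subinterval with at least $\nu/3-Km$ positions.

**Proof.** The blocks in question do not contain $\square$, so $\pi p$ is taut.

Suppose that $q_i=*$, with $i$ at distance at least $L$ from both ends. Then $p_i$ has level $L-1$, and $p$ has positive level on $[i-L+2,\ i+L-2]$. Its $Y$-coordinate there is a walk of length $2L-4>3L/2$ with taut image, against 2.3.1. Hence, after deleting $L$ positions at each end, we may replace $p,q$ with their projections, which are adjacent walks in $B$.

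Put $c_i=\varphi(p_i,q_i)\in\{-1,0,1\}$. Summing $\varphi$ around a square of the net gives

$$c_{i+1}-c_i=\varphi(q_i,q_{i+1})-1\le0.$$

So $c_i$ has a constant value $c$ on an interval containing at least a third of the remaining positions. On this interval $q$ is forward.

If $c=1$, both $q_i$ and $p_{i+1}$ are middle vertices of a directed path of length two from $p_i$ to $q_{i+1}$. By 2.1, $q_i=p_{i+1}$. If $c=-1$, we get similarly $q_{i+1}=p_i$. In either case, after deleting one position, $q$ is a translate of a subwalk of $p$.

Let $c=0$. If $p,q$ lie in the same layer, they coincide. If just one of them lies in $R$, they have the same reading in $R$.

Otherwise they are the two copies of a forward walk in $N$; one reads its input and the other its output. This walk enters a flagged edge every $5m$ steps. Restrict to the interval between the first and the last such position, losing at most $10m$ positions. By 2.1(b), each block of $q$ is now $\rho$-related to a block of $p$, and has height at least $j-1$.

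In all cases at least $(\nu-2L)/3-10m\ge\nu/3-Km$ positions remain. ∎

**3.5. The lower estimate.** Let $u$ be a word of length $m$, with $h(u)\ge1$. Let $p$ be the forward walk of length $n$ in $R$ which spells the block $u$ repeatedly. It is $h(u)$-clean.

Suppose that $t<h(u)$ and $3^t\le n/(2Km)$. Applying 3.4 repeatedly, every walk reached from $p$ in at most $t$ steps is 1-clean on an interval with at least

$$3^{-t}n-\tfrac32Km\ \ge\ \tfrac12Km\ \ge\ 2$$

positions. In particular, it is not constant. Therefore

$$\gamma_G(n)\ge\min\{h(u),\ \log_3(n/(2K|u|))\}.$$

This is trivially true if $h(u)=0$. Choosing $u$ of maximal height among the words of length at most a given bound completes the proof of 1.5. ∎

## 4. Prescribing the gap

We construct a rewriting relation whose height is the logarithm of the space used by a computation.

**4.1. Histories.** Let $M$ be a deterministic Turing machine with one tape, infinite to the right, started on the empty tape. Write its configuration at time $i$ as a word $c_i$ over a finite alphabet $\Delta$. This word lists the cells visited so far, with the state attached to the scanned cell. If $M$ halts, the last configuration is repeated. Thus $|c_0|=1$ and $|c_i|\le|c_{i+1}|\le|c_i|+1$.

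Let $\#$ be a new letter. For $n\ge2$ put

$$S(n)=\max\{\,|c_r| : |c_0\#c_1\#\cdots c_r\#|\le n\,\}.$$

Since $M$ acts locally, there is a *predicted letter* $e(v,k)$, defined for non-empty words $v$ over $\Delta$ and $0\le k\le|v|+1$, with two properties:

- it depends only on the letters in positions $k,k+1,k+2$ of $v\#$, or on their absence;
- $e(c_i,k)$ is letter $k+1$ of $c_{i+1}\#$, for $0\le k\le|c_{i+1}|$.

Consequently:

(1) $v\ne c_{i+1}$ if and only if, for some $k\le\min(|v|,|c_i|+1)$, letter $k+1$ of $v\#$ differs from $e(c_i,k)$.

**4.2. Registers.** Let

$$\Sigma=\{\square\}\ \cup\ \big((\Delta\cup\{\#\})\times\{0,1\}^3\big).$$

A word without $\square$ is *well formed* if its first components spell $v_0\#v_1\#\cdots v_r\#$, with $v_0=c_0$ and all $v_i$ non-empty words over $\Delta$. The part $v_i\#$ is its $i$-th *field*.

For $0\le i\le r$, the $i$-th *register* consists of:

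- a switch, *on* or *off*, given by the third bit of the last letter of field $i$;
- the set $A_i$ of positions of field $i$ whose first bit is 1;
- the set $B_i$ of positions of field $i+1$ whose second bit is 1.

For the last register we put $B_r=A_r$. Different registers use different bits.

The following moves alter one register of a well formed word, and nothing else.

(a) *Start.* A register which is off is switched on. If $i<r$, then $A_i,B_i$ become the first $k$ and the first $k'$ positions of their fields, for any $k,k'$ such that letter $k'+1$ of $v_{i+1}\#$ exists and differs from $e(v_i,k)$. If $i=r$, then $A_r$ becomes the whole field.

(b) *Halve.* If the register is on and $|A_i|\equiv|B_i|\pmod2$, delete the first, third, fifth, … elements of each set.

(c) *Abort.* If the register is on, and either $|A_i|\not\equiv|B_i|\pmod2$ or exactly one of the two sets is empty, switch it off.

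There is also a move to the word $\square\cdots\square$ of the same length.

(d) *Erase.* This is allowed from a word which is not well formed, and from a word having a register on with $A_i=B_i=\emptyset$.

Let $\rho$ consist of these moves, their inverses, equality, and the pairs required in 1.4(b). Each move is checked by a finite automaton, which guesses the register concerned and uses only local information and parities. In particular, (a) does *not* check that $k=k'$. So $\rho$ is regular, and an automaton for it is computable from $M$.

**4.3. Theorem: The height of a computation.** The relation $\rho$ is a rewriting relation, and for $n\ge2$

$$\log_2S(n)\ \le\ H(n)\ \le\ 2\log_2(S(n)+1)+5.$$

**Proof.** For the upper bound, take a well formed word of length at most $n$; the other words have height at most 1. Let $i$ be the largest index such that $v_j=c_j$ for all $j\le i$. We use register $i$, whose field has at most $S(n)+1$ positions.

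If the register is on, halve until (c) or (d) becomes available. This takes at most $\log_2(S(n)+1)+1$ steps, since one of them is available when $A_i$ is empty. Then erase if possible, and otherwise abort.

If the register is now off, start it with $|A_i|=|B_i|$. This is possible by 4.1.1 if $i<r$, and automatic if $i=r$. Halving preserves the equality, so at most $\log_2(S(n)+1)+1$ further steps allow us to erase.

For the lower bound, take the true history $c_0\#\cdots c_r\#$ with $|c_r|=S(n)$ and all registers off. Until a word containing $\square$ is reached, only (a)–(c), their inverses and equality are used, and the $v_i$ do not change.

During this time, *no register $i<r$ is ever on with $|A_i|=|B_i|$*. Indeed:

- a start gives $k\ne k'$, by 4.1.1;
- the inverse of an abort gives unequal sizes;
- halving and its inverse preserve inequality, since integers of equal parity and equal integral halves coincide.

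So the first erasure must use register $r$. This register can only be switched on by a start, which gives $|A_r|+1=|c_r|+2$. While it is on, each step divides $|A_r|+1$ by at most 2. Hence at least $\log_2(|c_r|+2)$ steps are needed. ∎

**4.4. Theorem: Intermediate gaps and undecidability.**

(a) There is a finite connected graph with gap $\Theta(\log\log n)$.

(b) For every rational $0<\alpha<1$, there is one with gap $\Theta((\log n)^\alpha)$.

(c) No algorithm decides whether a finite connected graph has bounded gap, even under the promise that the gap is bounded or $\Theta(\log n)$.

In each statement the graphs can be taken reflexive, or loopless and non-bipartite.

**Proof.** The last assertion follows from 1.2. Apply 1.5 to the relation of 4.2, with $m=\lfloor\sqrt n\rfloor$. Since $S(m)\le m\le n/m$, Theorem 4.3 gives a graph $G$, computable from $M$, and a constant $C$ such that, for $n\ge4$,

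$$\text{(1)}\qquad \log_3S(\lfloor\sqrt n\rfloor)-C\ \le\ \gamma_G(n)\ \le\ C\log S(n+C)+C.$$

(a) Let $M$ increment a binary counter forever. Its history up to the first use of $s$ cells has length $2^{\Theta(s)}$. Thus $S(n)=\Theta(\log n)$, and (1) applies.

(b) Put $\beta=1/\alpha>1$. At stage $j=1,2,\dots$, let $M$ mark out $2^j$ cells, compute $n_j=\lceil j^\beta\rceil$, and count to $2^{n_j}$. The space used by the end of stage $j$ is $\Theta(2^j)$, and the history up to that time has length $2^{j^\beta+O(j)}$. Hence $\log S(n)=\Theta((\log n)^\alpha)$, and (1) applies again.

(c) Given a machine $M_0$, let $M$ simulate it, visiting a new cell after each simulated step and halting when $M_0$ does. If $M_0$ halts, $S$ and $\gamma_G$ are bounded.

Otherwise, $s$ simulated steps use $\Theta(s)$ cells and have a history of length polynomial in $s$. Then $\log S(n)=\Theta(\log n)$, and the gap is $\Theta(\log n)$. An algorithm as in (c) would therefore solve the halting problem. ∎

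## 5. Pasting and periodic points in higher dimension

We end with a shift whose configurations can be pasted along any coordinate hyperplane. The record of these pastings prevents periodicity.

**5.1. The shift.** A $\mathbf Z^d$-shift is *block gluing* if there is a constant $g$ with this property: given two of its configurations and two boxes at $l_\infty$-distance $>g$, some configuration agrees with the first on one box and with the second on the other. A configuration is *periodic* if its orbit is finite.

Consider the colourings $\tau\colon\mathbf Z^d\to\{1,\dots,d\}$ such that

$$\text{(1)}\qquad \tau(v)\ne k\ \Longrightarrow\ \tau(v\pm e_k)\in\{\tau(v),\,k\}.$$

One may think of a site of colour $k$ as part of a wall normal to $e_k$. A wall can only end on another wall.

Fix a finite set of Wang tiles which tiles the plane, but admits no periodic tiling [Be]. A configuration of the shift $X_d$ is a colouring satisfying (1), where each site of colour $m$ also carries one tile for every pair $k<l$ of indices different from $m$. Two sites of colour $m$ which are neighbours in direction $k$ or $l$ must have matching $(k,l)$-tiles, with $k$ read as horizontal and $l$ as vertical. This is a nearest-neighbour shift of finite type.

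**5.2. Lemma: Monochrome planes.** Let $d\ge4$. A periodic colouring satisfying 5.1.1 is constant on some plane $v+\mathbf Ze_k+\mathbf Ze_l$, with a colour different from $k,l$.

**Proof.** First, suppose that three corners of a unit square in directions $k,l$ have colour $m\notin\{k,l\}$. The fourth has colour in $\{m,k\}\cap\{m,l\}$, hence $m$. By flipping corners, a monotone path of colour $m$ in these directions forces this colour on its whole bounding rectangle.

For $k\ne l$, define on the sites of colour $k$ or $l$

$$s(v)=v+e_l\ \text{ if }\tau(v)=k,\qquad s(v)=v+e_k\ \text{ if }\tau(v)=l.$$

By 5.1.1, $s(v)$ again has colour $k$ or $l$. The map $s$ commutes with the periods of $\tau$. So every forward orbit eventually lies on a bi-infinite orbit $(v_j)$ invariant under a non-zero period. Call this a *$(k,l)$-staircase*.

Let $m\notin\{k,l\}$, and translate a staircase by $\pm e_m$. Each translated site either keeps its colour or has colour $m$. If the translate of $v_j$ keeps its colour, its image under $s$ is the translate of $v_{j+1}$. The latter then has colour $k$ or $l$, so it also keeps its colour. By periodicity, *either all translated sites keep their colours, or all have colour $m$*. In the first case the translate is again a staircase.

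Suppose that some staircase contains both of its colours, and translate it repeatedly in the directions other than $k,l$. If the second alternative ever occurs, the bounding rectangles of that translate fill a $(k,l)$-plane of colour $m$. If it never occurs, $\tau$ is constant on the translates of $v_0$ in all these $d-2\ge2$ directions. In both cases we are done.

There remains the case where every staircase is a monochrome straight line. At least one exists, of colour $a$ and direction $b\ne a$, say. Choose $c\notin\{a,b\}$, and follow the $(a,c)$-orbit of a site of this line.

The property of lying on a monochrome line of direction $b$ is preserved along the orbit. Indeed, by 5.1.1, the next parallel line has colours in $\{a,c\}$; as neither is $b$, it is monochrome.

So there is an $(a,c)$-staircase whose sites all lie on monochrome lines of direction $b$. The staircase is itself straight and monochrome, and these lines fill the required plane. ∎

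**5.3. Theorem: Block gluing without periodic points.** For $d\ge4$, the shift of finite type $X_d$ is non-empty and block gluing, and has no periodic point.

**Proof.** Fix a Wang tiling $\omega$ of the plane. For each $m$, let $w_m$ have constant colour $m$, with $(k,l)$-tile $\omega(v_k,v_l)$ at the site $v$. Then $w_m\in X_d$.

Given $x,y\in X_d$ and an integer $t$, take $x$ on $v_m<t$, take $w_m$ on $v_m=t$, and take $y$ on $v_m>t$. The rules impose no condition on two neighbours in direction $m$ when one of them has colour $m$. So this configuration belongs to $X_d$. Any two boxes at distance $>1$ lie on opposite sides of such a hyperplane, and $X_d$ is block gluing.

Finally, by 5.2, a periodic point would contain a monochrome plane carrying a periodic Wang tiling, which is impossible. ∎
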